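\documentclass[reqno]{amsart}
\usepackage{amssymb,bm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\tuple}[1]{\bm{#1}}
\newcommand{\mDF}{\text{$m$-$\mathrm{DF}$}}
\newcommand{\mDCF}{\text{$m$-$\mathrm{DCF}$}}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Commuting derivations and finite presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pierce showed that the theory of fields with $m$ commuting derivations, with
the characteristic left unspecified, has a model-companion.  A short proof is
given here that needs no integrability criterion, no characteristic sets, and
no bounds for polynomial ideals.  One elementary structure lemma is applied
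twice: to a solution of a system, and to the coefficients of the system.  The
resulting axioms say that certain maps of differential varieties, singled out
by their ordinary geometry, are surjective.
\end{abstract}

\maketitle

When a system of partial differential equations has a solution, what
first-order property of its coefficients is responsible?  To answer this for
all systems is to axiomatize the existentially closed models of $\mDF$, the
theory of fields with $m$ commuting derivations.  David Pierce \cite{Pierce}
showed that this can be done, for every $m$ and in all characteristics at once;
so $\mDF$ has a model-companion, $\mDCF$.  I give a simpler proof of his result
(Corollary~\ref{cor:main}, of Theorem~\ref{thm:main}).

The answer used here is that the coefficients satisfy the defining relations
of a suitable finitely presented differential ring $A$.  Over $A$, the given
solution lies in a differential ring $B$ that, as an ordinary ring, is very
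plain: it is obtained from a polynomial ring by inverting one element and
adjoining a root of one separable polynomial.  This shape survives every
specialization of $A$, and over a field it guarantees a solution.  We never
have to make derivations commute, since on $B$ they already do.

The little model theory that is needed is recalled in \S\ref{sect:mt}.  In
\S\ref{sect:earlier}, I describe the earlier proofs and say what is borrowed.
The whole of the new proof is in \S\ref{sect:main}.  A supplement,
\S\ref{sect:leaders}, recovers Pierce's statements about leaders; the
model-companion does not depend on it.

\section{Model-theoretic preliminaries}\label{sect:mt}

Fix $m$.  A \defn{differential ring} is a commutative unital ring with
commuting derivations $\partial_0,\dots,\partial_{m-1}$, and the models of
$\mDF$ are the differential rings that are fields.  Such a field $K$ is
\defn{existentially closed} if every finite system of differential polynomial
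equations and inequations over $K$ with a solution in a differential field
extending $K$ has one in $K$.  Equations suffice, since $g\neq0$ can be traded
for $gy=1$ with a new unknown $y$.

If a theory has $\forall\exists$ axioms, as $\mDF$ does, and its existentially
closed models are the models of some set of sentences, then those sentences
axiomatize its model-companion \cite[Cor.~7.13]{ES}.  So our task is to find
such sentences.

An element killed by every $\partial_i$ is a \defn{constant}.  A differential
field is \defn{differentially perfect} if either its characteristic is $0$, or
its characteristic is a prime $p$ and all of its constants are $p$-th powers.
This is expressed by the sentences
\begin{equation}\label{eqn:perfect}
\forall x\;\exists y\;\Bigl(p=0\wedge\bigwedge_{i<m}\partial_ix=0
\Rightarrow y^p=x\Bigr),
\end{equation}
one for each prime $p$.  Prime fields are differentially perfect.

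\section{Earlier approaches}\label{sect:earlier}

For one derivation, the model-companion is due to Abraham Robinson in
characteristic $0$ and to Carol Wood \cite{Wood} in characteristic $p$.  For
several derivations, the proofs that I know have two parts.  First comes an
\emph{integrability criterion}, which ensures that a system will yield no
contradiction however often it is differentiated.  Then the hypotheses of the
criterion are shown to be first-order in the coefficients.

In characteristic $0$, Tracey McGrail \cite{McGrail} and Marcus Tressl
\cite{TresslUC} take as their criterion Rosenfeld's lemma \cite{Rosenfeld} on
coherent autoreduced sets.  Pierce proves a criterion valid in every
characteristic \cite[Thm~4.3]{Pierce}, by extending the derivations one
generator at a time, through transcendental, separable, and inseparable steps.
For the second part, he appeals to the bounds of van den Dries and Schmidt
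\cite{DS} for primeness and ideal membership, and to the definability of
dimension.  Omar Le\'on S\'anchez \cite{LS} has a brief derivation of geometric
axioms in characteristic $0$, but it starts from a quantitative refinement
\cite{GLS} of Pierce's criterion.  The recent treatment of more general
operators by Dobrowolski and Le\'on S\'anchez \cite{DLS} rests on a
generalization of the same criterion.

The proof below has neither of the two parts.  It has instead
Lemma~\ref{lem:structure}, whose closest antecedents are Tressl's structure
theorem for differential algebras \cite{TresslST} and Gabriel Ng's version for
separable algebras in any characteristic \cite{Ng}.  These also produce a
finitely presented localization; but they are proved with characteristic sets,
and Ng's proof uses Kolchin's form of Rosenfeld's lemma.  Tressl's theorem is
used in \cite{LST} to characterize differentially large fields by the existence
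of points on algebras of a special shape.  That specializations can be extended
is also an old theme \cite{Rosenfeld,Kolchin,Kac}; Rosen \cite{Rosen} deduces
such a result from McGrail's theorem, going in the direction opposite to ours.
Within the proof of Lemma~\ref{lem:structure}, the division of derivatives into
principal and parametric goes back to Riquier, Step~2 is Ritt's reduction by
separants, and Step~1 adapts the classical argument that extensions of
differentially perfect fields are separable (see \cite[Chs~I, II]{Kolchin}).

Two things seem to be new.  One is a definition of principal derivative that
ignores $p$-th powers, so that inseparable steps never occur.  The other is the
second use of the structure lemma, over the prime field, which takes the place
of all definability arguments.

\section{The model-companion}\label{sect:main}

\subsection{Terminology}

Homomorphisms of differential rings will respect the derivations, unless they
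are called \emph{ordinary}.  By the quotient rule, every localization of a
differential ring is a differential ring.

Let $\Theta$ be the monoid of operators
$\partial^{\xi}=\partial_0^{\xi(0)}\dotsm\partial_{m-1}^{\xi(m-1)}$.  Given
$\tuple x=(x_0,\dots,x_{n-1})$, let $X$ be the set of \defn{variables}
$\theta x_k$, where $\theta\in\Theta$ and $k<n$.  The \defn{height} of
$\partial^{\xi}$, and of $\partial^{\xi}x_k$, is $|\xi|=\sum_i\xi(i)$.  Order the
variables $\partial^{\xi}x_k$ lexicographically by $(|\xi|,k,\xi)$.  This is a
well-ordering, in which
\begin{equation*}
u<\partial_iu,\qquad\qquad u<v\Rightarrow\partial_iu<\partial_iv.
\end{equation*}

Over a differential ring $A$, the ring of differential polynomials is
$A\{\tuple x\}=A[X]$, and $[\Sigma]$ is the differential ideal generated by
$\Sigma$.  A differential $A$-algebra is \defn{finitely presented} if it is
isomorphic to $A\{\tuple x\}/[\Sigma]$ for some finite $\tuple x$ and $\Sigma$.
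Finite presentation is transitive, and it is preserved by base change and by
inverting an element.

Call a differential $A$-algebra $B$ \defn{standard} if it is finitely presented
and there is an ordinary isomorphism of $A$-algebras
\begin{equation}\label{eqn:standard}
B\cong A[T,1/h][Z]/(f),
\end{equation}
where
\begin{itemize}
\item $T$ is a set of indeterminates, possibly infinite;
\item $h\in A[T]$, and some coefficient of $h$ is $1$;
\item $f$ is monic of positive degree in $Z$, and its derivative $f'$ with
respect to $Z$ is invertible \emph{modulo} $f$.
\end{itemize}
Nothing is required of the action of the derivations on $T$ or $Z$.
Geometrically, $\operatorname{Spec}B$ is a finite \'etale cover of an open
subset of an affine space over $A$, and this open subset meets every fibre.
If $B$ is standard over $A$, and $A\to K$ is a homomorphism, then
$K\otimes_AB$ is evidently standard over $K$.

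I shall use two textbook facts.
\begin{itemize}
\item[(D)] Every subset $P$ of $X$ has a finite subset $U$ such that
$P\subseteq\Theta U$.  This is Dickson's lemma, that is, the Hilbert basis
theorem for monomial ideals.
\item[(S)] If $L/F$ is a finitely generated field extension, and $0$ is the only
derivation of $L$ vanishing on $F$, then $L/F$ is finite and separable, and so
has a primitive element \cite[VIII, Prop.~5.2; V, Thm~4.6]{Lang}.
\end{itemize}

\subsection{Standard algebras and solubility}

A standard algebra over a field always yields a solution:

\begin{lemma}\label{lem:point}
A standard algebra over a differential field $K$ has a $K$-homomorphism into a
differential field extending $K$.
\end{lemma}

\begin{proof}
Write the algebra as in~\eqref{eqn:standard}.  Since $h\neq0$, inverting the
nonzero elements of $K[T]$ gives $K(T)[Z]/(f)$.  As $f$ is separable and of
positive degree, this is a nonempty finite product of fields.  Inverting an
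idempotent gives one of these fields.  Being a localization, it inherits the
derivations.
\end{proof}

Conversely, over a differentially perfect field, every solution lies in a
standard algebra, and only finitely many coefficients are involved:

\begin{lemma}\label{lem:structure}
Let $K$ be differentially perfect, and let $\tuple a$ be a finite tuple from a
differential field $L$ extending $K$.  There is a finite subset $C$ of $K$ such
that, for every differential subring $A$ of $K$ that includes $C$, some
differential $A$-subalgebra of $L$ contains $\tuple a$ and is standard over $A$.
\end{lemma}

\begin{proof}
Write $\bar g$ for $g(\tuple a)$ when $g\in K\{\tuple x\}$.  We may assume
$L=K(\bar X)$.  Let $p$ be the characteristic, possibly $0$.  Call a variable $u$
\defn{principal} if it has a \defn{witness}, namely some $g$ in $K\{\tuple x\}$
such that
\begin{equation*}
\bar g=0,\qquad\overline{\partial g/\partial u}\neq0,\qquad
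\partial g/\partial v=0\ \text{ for all }v>u.
\end{equation*}
The last condition means that variables greater than $u$ occur in $g$ only with
exponents divisible by $p$ (so not at all, if $p=0$).  Let $T$ be the set of
variables that are not principal.

\emph{Step 1: the family $(\bar t\colon t\in T)$ is algebraically independent
over $K$.}  Suppose not.  Among the nonzero $q$ in $K[T]$ with $\bar q=0$, take
one of least degree, and then with fewest terms, and scale it so that some
coefficient is $1$.  If $\partial q/\partial u\neq0$ for some $u$, take the
greatest such $u$.  By minimality of the degree, $q$ is a witness for $u$,
although $u\in T$.  Thus all partial derivatives of $q$ are $0$.  Since
$q\notin K$, we have $p>0$, and all exponents in $q$ are divisible by $p$.  Hence
$\partial_iq$ is obtained by applying $\partial_i$ to the coefficients alone.  It
vanishes at $\tuple a$, and has fewer terms than $q$ and no greater degree; so it
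is $0$.  The coefficients of $q$ are therefore constants, and so $p$-th powers.
Then $q$ has a $p$-th root in $K[T]$, contrary to minimality of the degree.

\emph{Step 2: reduction.}  By (D), there is a finite set $U$ of principal
variables such that all principal variables are in $\Theta U$.  For $u$ in $U$,
fix a witness $g_u$, and let $s_u=\partial g_u/\partial u$.  Let
$s=\prod_{u\in U}s_u$, so $\bar s\neq0$; and let $E$ be the finite set of
variables occurring in the $g_u$, so $U\subseteq E$.  Suppose a differential
subring $A$ of $K$ contains the coefficients of the $g_u$.  I claim:
\begin{itemize}
\item[$(*)$] If a homomorphism $\phi\colon A\{\tuple x\}\to B$ kills the $g_u$,
then every ordinary subring $B'$ of $B$ that includes $\phi(A\cup T\cup E)$ and
contains an inverse of $\phi(s)$ includes the whole image of $\phi$.
\end{itemize}
Indeed, let $R=A[e^p\colon e\in E]$, which is just $A$ if $p=0$.  This ring is
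closed under the derivations, so $\partial_i$ maps $R[v\colon v<w]$ into
$R[v\colon v<\partial_iw]$.  Both $g_u$ and $s_u$ lie in $R[v\colon v\leq u]$.  By
the chain rule and induction on the height of $\theta$,
\begin{equation}\label{eqn:reduce}
\theta g_u\in s_u\cdot\theta u+R[v\colon v<\theta u]
\qquad\text{whenever }\theta\neq1.
\end{equation}
Each $\phi(s_u)$ is a unit of $B'$, and each variable outside $T\cup E$ is
$\theta u$ for some $u$ in $U$ and some $\theta\neq1$.  So~\eqref{eqn:reduce}
shows, by induction on $w$, that $\phi(w)\in B'$ for every variable $w$.  This
proves $(*)$.

\emph{Step 3: a primitive element.}  By Step~1, we may identify $K(T)$ with
$K(\bar T)$.  By $(*)$, applied to the evaluation $K\{\tuple x\}\to L$, we have
$L=K(T)(\bar E)$.  Let $\delta$ be a derivation of $L$ vanishing on $K(T)$.  If
$\delta\neq0$, there is a least variable $u$ with $\delta\bar u\neq0$.  This must
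be principal, and a witness $g$ gives the contradiction
\begin{equation*}
0=\delta\bar g=\overline{\partial g/\partial u}\cdot\delta\bar u\neq0.
\end{equation*}
So $\delta=0$.  By (S), the extension $L/K(T)$ is finite and separable; in
particular $L=K(T)[\bar E]$.  Clearing the denominator of a primitive element, we
obtain $z$ in $K[T\cup E]$ such that $L=K(T)[\bar z]$.  Let $f$ in $K(T)[Z]$ be
the minimal polynomial of $\bar z$.  Choose $q_e$ (for $e$ in $E$) and $q$ in
$K(T)[Z]$ so that
\begin{equation*}
\bar e=q_e(\bar z),\qquad\qquad\bar s\cdot f'(\bar z)\cdot q(\bar z)=1.
\end{equation*}
Let $h$ in $K[T]$ be a common denominator for $f$, $q$, and the $q_e$, scaled to
have a coefficient $1$.  Let $C$ consist of the coefficients in $K$ of the
finitely many polynomials $g_u$, $z$, $h$, $hf$, $hq$, and $hq_e$.

\emph{Step 4: the presentation.}  Given $A$ including $C$, let $B$ be the quotient
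of $A\{\tuple x\}[1/h]$ by the differential ideal generated by
\begin{equation*}
g_u\quad(u\in U),\qquad f(z),\qquad e-q_e(z)\quad(e\in E),\qquad
s\cdot f'(z)\cdot q(z)-1.
\end{equation*}
Then $B$ is finitely presented over $A$, and $f'(z)$ is invertible in it.  Consider
\begin{equation*}
A[T,1/h][Z]/(f)\xrightarrow{\ \alpha\ }B\xrightarrow{\ \beta\ }L,
\end{equation*}
where $\alpha$ is the ordinary homomorphism over $A[T,1/h]$ taking $Z$ to $z$,
and $\beta$ is evaluation at $\tuple a$.  The image of $\alpha$ includes the
images of $A$, $T$, and $E$, and contains the inverses of $h$ and $s$; so
$\alpha$ is surjective, by $(*)$.  Each element of the domain of $\alpha$ is
represented by a polynomial in $Z$ of degree less than that of $f$, with
coefficients in $K(T)$; so $\beta\alpha$ is injective, $f$ being the minimal
polynomial of $\bar z$.  Therefore $\alpha$ is an isomorphism and $\beta$ is an
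embedding, and $\beta(B)$ is as desired.
\end{proof}

To see the point of the definition of a witness, suppose $p>0$ and $m=1$, let
$a_1$ be differentially transcendental, and let $a_0=(\partial_0a_1)^p$.  Then
$\partial_0a_1$ is inseparably algebraic over its predecessors.  But we read the
relation as making $x_0$ principal, and $T$ consists simply of the variables
$\theta x_1$.

Now we use the lemma for the coefficients.

\begin{lemma}\label{lem:base}
Every finite subset of a differential field is included in a differential
subring that is finitely presented over $\Z$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:structure} to the given subset, with the prime field as
$K$, and with the ring generated by $C$ as $A$.  This ring is $\Z[1/N]$ for some
$N$, or else $\Z/p\Z$.  So it is finitely presented over $\Z$, and hence so is
every standard algebra over it.
\end{proof}

\subsection{The axioms}

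\begin{theorem}\label{thm:main}
For a model $K$ of $\mDF$, the following conditions are equivalent.
\begin{enumerate}
\item\label{item:ec} $K$ is existentially closed.
\item\label{item:point} $K$ is differentially perfect, and every standard
$K$-algebra has a $K$-homomorphism into $K$.
\item\label{item:lift} $K$ is differentially perfect, and whenever $A$ is finitely
presented over $\Z$ and $B$ is standard over $A$, every homomorphism from $A$ to
$K$ extends to $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume~\eqref{item:ec}.  Suppose $K$ has characteristic $p>0$, and $c$ is a
constant with no $p$-th root in $K$.  Acting on coefficients, the $\partial_i$
are commuting derivations of $K[Z]$ that kill the irreducible polynomial
$Z^p-c$.  So $K[Z]/(Z^p-c)$ is a differential field in which $c$ has a $p$-th
root, contrary to~\eqref{item:ec}.  Thus $K$ is differentially perfect.  If
$K\{\tuple x\}/[\Sigma]$ is standard, with $\Sigma$ finite, then $\Sigma$ has a
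zero in an extension of $K$ by Lemma~\ref{lem:point}, and hence has one in $K$.
This gives~\eqref{item:point}.

To obtain~\eqref{item:lift} from~\eqref{item:point}, apply the latter to
$K\otimes_AB$.

Finally, assume~\eqref{item:lift}, and let a finite subset $\Sigma$ of
$K\{\tuple x\}$ have a zero $\tuple a$ in an extension $L$.  Take $C$ from
Lemma~\ref{lem:structure}.  By Lemma~\ref{lem:base}, some differential subring $A$
of $K$, finitely presented over $\Z$, includes $C$ and contains the coefficients
of $\Sigma$.  Then $\tuple a$ lies in a standard $A$-subalgebra $B$ of $L$.  The
inclusion of $A$ in $K$ extends to a homomorphism from $B$ to $K$, and this takes
$\tuple a$ to a zero of $\Sigma$.
\end{proof}

\begin{corollary}[Pierce]\label{cor:main}
For every $m$, with no restriction on the characteristic, $\mDF$ has a
model-companion.
\end{corollary}

\begin{proof}
For each pair $(A,B)$ as in~\eqref{item:lift}, write $A=\Z\{\tuple y\}/[\Sigma]$
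and $B=\Z\{\tuple y,\tuple x\}/[\Sigma\cup\Gamma]$, where $\Sigma$ and $\Gamma$
are finite.  Every homomorphism from $A$ to $K$ extends to $B$ if and only if $K$
satisfies
\begin{equation}\label{eqn:axiom}
\forall\tuple y\;\Bigl(\bigwedge_{g\in\Sigma}g(\tuple y)=0\Rightarrow
\exists\tuple x\bigwedge_{g\in\Gamma}g(\tuple y,\tuple x)=0\Bigr).
\end{equation}
The collection of pairs does not depend on $K$.  So the existentially closed
models are axiomatized by $\mDF$ with the sentences~\eqref{eqn:perfect}
and~\eqref{eqn:axiom}.
\end{proof}

Geometrically, \eqref{eqn:axiom} says that the differential variety defined by
$B$ maps onto the one defined by $A$.

\section{Conditions on leaders}\label{sect:leaders}

The proof is now complete.  It did not require a test for whether a given
presentation is standard, and it does not supply one.  Pierce's integrability
criterion is of independent interest, because it does give a finite test for
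solubility.  For the reader who wants this, I prove the criterion here, together
with his characterization by leaders and his uniform bound.  The idea in this
section is Pierce's, and ultimately Rosenfeld's.  I shorten the argument by
building the whole field first and defining the derivations afterwards.

Write $|u|$ for the height of $u$.  A \defn{kernel} of length $\ell$ over a
differential field $K$ is a family $a=(a_u\colon|u|\leq\ell)$ in an ordinary
field extension of $K$ such that $g(a)=0$ implies $(\partial_ig)(a)=0$ whenever
$g\in K[u\colon|u|<\ell]$ and $i<m$.  (This is Pierce's \emph{differential
condition}.)  A variable $u$ is a \defn{separable leader} if $a_u$ is separably
algebraic over $K(a_v\colon v<u)$; it is \defn{minimal} if it is not a derivative
of another separable leader.  Call a kernel of length $2r$, where $r\geq1$,
\defn{settled} if its minimal separable leaders have height at most $r$.

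\begin{theorem}[{Pierce \cite[Thm~4.3]{Pierce}}]\label{thm:kernel}
If $a$ is a settled kernel of length $2r$ over $K$, then some differential field
extending $K$ contains a tuple $\tuple b$ such that $u(\tuple b)=a_u$ whenever
$|u|<2r$.
\end{theorem}

\begin{proof}
Let $U$ be the set of minimal separable leaders.  For $u$ in $U$, choose $g_u$ in
$K[v\colon v\leq u]$ so that $g_u(a)=0$, while $c_u=(\partial g_u/\partial u)(a)$
is not $0$.  Then~\eqref{eqn:reduce} holds with $K$ for $R$.  Let
$F=K(a_w\colon|w|<2r)$, and let $b_w=a_w$ when $|w|<2r$.  Define the remaining
$b_w$ recursively.  If $w\notin\Theta U$, let $b_w$ be a new indeterminate.
Otherwise choose one expression $w=\theta u$ with $u$ in $U$, and solve
$(\theta g_u)(b)=0$ for $b_w$.  The $b_w$ generate a purely transcendental
extension $M$ of $F$.

First, $(b_w\colon|w|\leq2r)$ is a kernel.  Indeed, let $g$ in
$K[w\colon|w|<2r]$ vanish at $a$.  With the lower variables evaluated,
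$\partial_ig=0$ is a linear equation over $F$ in the variables of height $2r$.  So
are the chosen equations $\theta g_u=0$ with $|\theta u|=2r$, and these hold at
both $a$ and $b$.  Use them to eliminate from $\partial_ig$ the variables in
$\Theta U$.  What remains vanishes at $a$, so it is identically $0$: otherwise its
greatest variable would be a separable leader outside $\Theta U$.  Thus
$(\partial_ig)(b)=0$.

Consequently $\partial_i$ extends to a derivation $D_i\colon F\to M$ such that
\begin{equation}\label{eqn:D}
D_ib_v=b_{\partial_iv}
\end{equation}
when $|v|<2r$.  Extend $D_i$ to $M$ by imposing~\eqref{eqn:D} on the new
indeterminates.  It is enough to prove~\eqref{eqn:D} in all cases, since then the
brackets $[D_i,D_j]$ vanish on generators of $M$.

Fix $w$ with $|w|>2r$, and assume~\eqref{eqn:D} whenever $\partial_iv<w$.
Repeated differentiation of $g_u(b)=0$ gives $(\theta g_u)(b)=0$ whenever
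$\theta u<w$.  If $w=\theta u=\partial_jv'$, where $\partial_j$ divides $\theta$,
then one more differentiation gives
\begin{equation}\label{eqn:error}
(\theta g_u)(b)=c_u\cdot(b_w-D_jb_{v'}).
\end{equation}
Now let $w=\partial_iv$.  If $v\notin\Theta U$, then~\eqref{eqn:D} holds by
definition.  Otherwise $w=\theta u$, where $u\in U$ and $\partial_i$ divides
$\theta$.  Let $\theta'u'$ be the expression chosen for $w$.  Since
$|\theta|+|\theta'|\geq2|w|-2r>|w|$, the operators $\theta$ and $\theta'$ have a
common factor $\partial_j$; say $w=\partial_jv'$.  Apply~\eqref{eqn:error} three
times.  With $(\theta',u',j)$, it gives $b_w=D_jb_{v'}$; then with $(\theta,u,j)$,
it gives $(\theta g_u)(b)=0$; then with $(\theta,u,i)$, it gives $b_w=D_ib_v$.
\end{proof}

\begin{corollary}[{Pierce \cite[Thms~4.5 and 4.10]{Pierce}}]\mbox{}
\begin{enumerate}
\item[(a)] A differential field $K$ is existentially closed if and only if, for
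all $n$ and $r$ and every settled kernel $a$ of length $2r$ over $K$, the family
$(a_u\colon|u|<2r)$ specializes over $K$ to $(u(\tuple b)\colon|u|<2r)$ for some
$\tuple b$ in $K^n$.
\item[(b)] For all positive $m$, $n$, and $r$, there is $\ell\geq r$ such that,
for every kernel $a$ of length $\ell$ over any $K$, some differential field
extending $K$ contains a tuple $\tuple b$ with $u(\tuple b)=a_u$ whenever
$|u|\leq r$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The condition is necessary, by Theorem~\ref{thm:kernel} and the Hilbert basis
theorem.  It is sufficient because, by (D), the derivatives of any solution of a
system of equations form a settled kernel of length $2r$ for all large $r$.

(b) Suppose a kernel of length $2^tr$ has no settled truncation of length
$2^{j+1}r$ with $j<t$.  Then for each $j<t$ it has a minimal separable leader $u_j$
with $2^jr<|u_j|\leq2^{j+1}r$, and no $u_j$ is a derivative of another.  The
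sequences of variables with these two properties form a finitely branching tree
that depends only on $m$, $n$, and $r$.  By (D), the tree has no infinite branch;
so by K\"onig's lemma, $t$ is bounded.  For $t$ beyond the bound, let $\ell=2^tr$,
and apply Theorem~\ref{thm:kernel} to a settled truncation.
\end{proof}

\end{document}
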